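\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\f}{\mathbf f}
\newcommand{\y}{\mathbf y}

\title{Strictly proper and finite covers of Ehresmann semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kudryavtseva and Laan proved that every Ehresmann semigroup has a proper cover and asked whether the cover can be chosen strictly proper. We show that this is possible precisely for de Barros semigroups, and that free Ehresmann semigroups are not strictly proper. A finite de Barros semigroup has a finite strictly proper cover, but the monoid of binary relations on three points has no finite proper cover at all. We prove that it is undecidable whether a finite Ehresmann monoid has a finite proper cover, even if it has only two projections. We also remove the hypothesis on the congruence $\sigma$ from the structure theorem for proper Ehresmann semigroups.
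\end{abstract}

\maketitle

\section{Introduction}

Ehresmann semigroups, introduced by Lawson \cite{Law}, carry two unary operations $^+$ and $^*$ which abstract the domain and the range of a binary relation. They include inverse semigroups and restriction semigroups. Much of their theory is guided by McAlister's theorems \cite{McA}: $E$-unitary inverse semigroups can be built from groups and semilattices, every inverse semigroup has an $E$-unitary cover, and a finite one has a finite such cover.

Covers of Ehresmann monoids were constructed by Branco, Gomes and Gould \cite{BGG}; for recent progress in the one-sided case see \cite{GGW}. Kudryavtseva and Laan \cite{KL} call an element $s$ proper if it is determined by $s^+$, $s^*$ and its class modulo the least congruence $\sigma$ that collapses the projections. Their proper semigroups are presented, in a suitable sense, by an order ideal of proper elements, while in a strictly proper semigroup every element is proper. They describe proper semigroups by labelled graphs and prove that proper covers always exist. They leave open whether free Ehresmann semigroups are strictly proper and whether strictly proper covers always exist \cite[Questions 6.14 and 6.15]{KL}.

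The aim of this paper is to determine how far their cover theorem can be strengthened, in two directions. The first is strict properness. We answer both questions in the negative, and show that an Ehresmann semigroup has a strictly proper cover if and only if it satisfies the identity
\begin{equation}\label{eq:dB}
xy^+z=(xy^+z)^+\,xz\,(xy^+z)^*.
\end{equation}
By a result of Stokes \cite{St}, this identity defines the de Barros semigroups of \cite{Law}.

The second direction is finiteness. The covers of \cite{KL} are built over a free monoid and are infinite. We show that the finite version of the cover theorem is false, and that the finite semigroups for which it holds admit no effective description: the existence of a finite proper cover is undecidable for finite Ehresmann monoids with two projections. The number two is optimal, since a semigroup with one projection is strictly proper.

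The proof passes through the undecidability of nilpotency for semigroups with zero defined by relations $xy=x'y'$ and $xy=0$. For this we adapt the self-simulation method of G\'acs \cite{Gacs}, in the fixed-point form given to it by Durand, Romashchenko and Shen \cite{DRS}; that method is not ours. Closely related constructions are the infinite finitely presented nil semigroup of Ivanov-Pogodaev and Kanel-Belov \cite{IK} and the recent finitely presented non-nilpotent nil algebra of \cite{OAI}. Undecidability of the nilpotency of an \emph{element} of a suitable algebra is proved in \cite{IM}. We have not found the statement we need in the literature, and prove it in full.

The paper is organized as follows. Section \ref{s:prelim} fixes the terminology. In Section \ref{s:structure} we remove a hypothesis from the structure theorem of \cite{KL} (Theorem \ref{th:structure}) and find a restriction on the idempotents of finite proper semigroups (Proposition \ref{prop:idem}). Section \ref{s:covers} characterizes the semigroups with a strictly proper cover (Theorem \ref{th:strict}) and treats free semigroups and monoids of relations. Section \ref{s:systems}, which is independent of the preceding ones, deals with nilpotency (Theorem \ref{th:mortal}). In Section \ref{s:finite} we prove the undecidability of the finite cover problem (Theorem \ref{th:finite}) and pose two questions.

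\section{Preliminaries}\label{s:prelim}

\subsection{Ehresmann semigroups}
An \emph{Ehresmann semigroup} is a semigroup $S$ with unary operations $^+$ and $^*$ satisfying
\begin{gather*}
x^+x=x,\quad (x^+y^+)^+=x^+y^+=y^+x^+,\quad (xy)^+=(xy^+)^+,\quad (x^+)^*=x^+,\\
xx^*=x,\quad (x^*y^*)^*=x^*y^*=y^*x^*,\quad (xy)^*=(x^*y)^*,\quad (x^*)^+=x^*.
\end{gather*}
Morphisms preserve all three operations. The \emph{projections} $s^+$, $s\in S$, form a semilattice $P(S)$, and $\sigma$ is the least congruence identifying them. A \emph{cover} of $S$ is a surjective morphism $C\to S$ which is injective on $P(C)$. Every monoid is a \emph{reduced} Ehresmann semigroup under $s^+=s^*=1$. The monoid $\mathcal B(X)$ of binary relations on $X$ is Ehresmann, with $s^+$ and $s^*$ the identity relations on the domain and on the range of $s$.

For $e\in P(S)$ we have $(es)^+=es^+$ and $(se)^*=s^*e$. Hence $(st)^+\le s^+$ and $(set)^+=(st^+e)^+\le(st)^+$. Together with the dual statements this gives:
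\begin{equation}\label{eq:delete}
\text{deleting projections from a product can only increase its $^+$ and its $^*$.}
\end{equation}
The \emph{natural partial order} is defined by $a\le b$ if $a=ebf$ for some $e,f\in P(S)$. This is equivalent to $a=a^+ba^*$. It follows that
\begin{equation}\label{eq:compare}
\text{if } a,a'\le b, \text{ then } a\le a' \iff a^+\le (a')^+ \text{ and } a^*\le (a')^*.
\end{equation}

\subsection{Matching factorizations and properness}
The following notions are from \cite{KL}. A sequence $(s_1,\dots,s_n)$ is \emph{matching} if $s_i^*=s_{i+1}^+$ for all $i<n$. It is then a \emph{matching factorization} of $s=s_1\cdots s_n$, and $s^+=s_1^+$, $s^*=s_n^*$.

\begin{lemma}\label{lem:largest}
Let $y_1,\dots,y_n\in S$ and $f,f'\in P(S)$. Among the matching sequences $(y_1',\dots,y_n')$ with $y_l'\le y_l$ for all $l$, $(y_1')^+\le f$ and $(y_n')^*\le f'$ there is a componentwise largest one. Its product is $fy_1\cdots y_nf'$.
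\end{lemma}

\begin{proof}
For $0\le l\le n$ put $\alpha_l=fy_1\cdots y_l$, $\beta_l=y_{l+1}\cdots y_nf'$ and $e_l=\alpha_l^*\beta_l^+$. The element $y_l^\circ=\alpha_{l-1}^*y_l\beta_l^+$ satisfies $(y_l^\circ)^+=e_{l-1}$ and $(y_l^\circ)^*=e_l$, so these elements form a sequence of the required kind. By \eqref{eq:delete}, in their product each $\alpha_l^*$ with $l>0$ is absorbed by the part to its left, and each $\beta_l^+$ with $l<n$ by the part to its right. So the product is $fy_1\cdots y_nf'$. For any other such sequence, \eqref{eq:delete} gives $(y_l')^+\le e_{l-1}$ and $(y_l')^*\le e_l$, and \eqref{eq:compare} applies.
\end{proof}

An element $s$ is \emph{proper} if $t^+=s^+$, $t^*=s^*$ and $t\mathrel\sigma s$ force $t=s$. The semigroup is \emph{strictly proper} if all its elements are proper.

Let $Y\subseteq S$. A \emph{contraction} of a matching sequence of elements of $Y$ replaces some consecutive entries by their product, provided that this product is in $Y$. The inverse step is an \emph{expansion}. Sequences connected by such steps are \emph{equivalent}.

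\begin{definition}\label{def:proper}
An Ehresmann semigroup $S$ is \emph{proper} if it has an order ideal $Y\supseteq P(S)$ of proper elements such that every element of $S$ has a matching factorization into elements of $Y$, unique up to equivalence.
\end{definition}

Strictly proper semigroups are proper, with $Y=S$.

\begin{remark}\label{rem:reading}
The wording of \cite{KL} allows arbitrary proper elements in the intermediate sequences of an equivalence, whereas the proof of the structure theorem there uses elements of $Y$ only. We have adopted the latter convention. Theorems \ref{th:strict} and \ref{th:finite} are proved in a way that is valid under either one.
\end{remark}

\section{The structure of proper Ehresmann semigroups}\label{s:structure}

\subsection{The structure theorem}
Let $\mathcal G$ be a labelled directed graph with compatible restrictions and corestrictions \cite[Definition 3.7]{KL}. Its vertices form a semilattice $E$, and its edges are triples $(e,t,f)$ with label $t$ in a monoid $T$. The elements of $E\rtimes_{\mathcal G}T$ are the non-empty paths, modulo the congruence generated by identifying a path with an edge that has the same endpoints and the same label.

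By \cite[Theorem 3.11(1)--(4)]{KL} this is an Ehresmann semigroup with the following properties. The projections $c^+$ and $c^*$ are the loops labelled $1$ at the endpoints of $c$, matching products are concatenations, the classes of edges form an order ideal, and $\sigma$-related elements have equal labels. Properness is obtained in \cite{KL} under the hypothesis that, conversely, elements with equal labels are $\sigma$-related. This hypothesis is not needed.

\begin{theorem}\label{th:structure}
An Ehresmann semigroup is proper if and only if it is isomorphic to some $E\rtimes_{\mathcal G}T$.
\end{theorem}

\begin{proof}
Necessity is \cite[Theorem 3.14]{KL}. For sufficiency, let $Y$ be the set of classes of edges. If $c$ has the same $^+$, $^*$ and $\sigma$-class as an edge $(e,t,f)$, then any path representing $c$ runs from $e$ to $f$ and has label $t$. It is therefore identified with that edge. So $Y$ consists of proper elements. Matching sequences of elements of $Y$ are the same thing as paths, and the defining identifications of paths are exactly the contractions. This gives existence and uniqueness of factorizations.
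\end{proof}

\subsection{Products and idempotents}
The computation in the next lemma is essentially the one used by Stokes \cite{St} in his treatment of condition (OS4) for ordered Ehresmann semigroups.

\begin{lemma}\label{lem:product}
Let $Y$ be an order ideal of proper elements. If $y=s_1\cdots s_n\in Y$ and $s_i'\le s_i$ for all $i$, then $s_1'\cdots s_n'\le y$.
\end{lemma}

\begin{proof}
Put $a=s_1'\cdots s_n'$ and $b=a^+ya^*\in Y$. By \eqref{eq:delete} we have $a^+=(aa^*)^+\le(ya^*)^+$, so $b^+=a^+(ya^*)^+=a^+$. Dually $b^*=a^*$. Since $a\mathrel\sigma b$ and $b$ is proper, $a=b\le y$.
\end{proof}

\begin{proposition}\label{prop:idem}
Let $C$ be a finite proper Ehresmann semigroup, $u$ an idempotent with $u^+=u^*=g$, and $e\le g$ a projection with $(ue)^+=(eu)^*=g$. Then $ueu=u$.
\end{proposition}

\begin{proof}
Fix $Y$ as in Definition \ref{def:proper}. For a matching sequence $\y$ of elements of $Y$, let $D(\y)$ be the finite poset of matching sequences lying componentwise below $\y$.

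Suppose that $\y'$ is obtained from $\y$ by contracting $(y_i,\dots,y_j)$ to $y$. By Lemma \ref{lem:product}, multiplying out the entries $i,\dots,j$ defines a map $D(\y)\to D(\y')$. To go back, replace an entry $y'\le y$ by the sequence which Lemma \ref{lem:largest} assigns to $y_i,\dots,y_j$ and the projections $(y')^+$, $(y')^*$. Both maps preserve products and, by \eqref{eq:compare} and Lemma \ref{lem:largest}, order. Each of their two composites sends every element to one above or equal to it.

Now let $\y$ be a matching factorization of $u$ into elements of $Y$, and let $N=2|D(\y)|+2$. The concatenation $\y^N$ is also a matching factorization of $u$, so it is equivalent to $\y$. Composing the above maps along an equivalence, we get maps
\[
\Lambda\colon D(\y^N)\to D(\y),\qquad \Psi\colon D(\y)\to D(\y^N)
\]
which preserve products and satisfy $\Psi\Lambda(d)\ge d$ for all $d$.

For odd $j<N$, use Lemma \ref{lem:largest} to replace the copies $j$ and $j+1$ of $\y$ in $\y^N$ by matching factorizations of $ue$ and $eu$. By the hypothesis on $e$, the result $d_j$ is matching. It lies in $D(\y^N)$ and has product $ueu$. There are $|D(\y)|+1$ such indices, so $\Lambda(d_j)=\Lambda(d_k)$ for some $j\ne k$. Then $\Psi\Lambda(d_j)$ lies above both $d_j$ and $d_k$. These differ from $\y^N$ in disjoint sets of positions, so $\Psi\Lambda(d_j)=\y^N$. Taking products gives $ueu=u$.
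\end{proof}

\section{Strictly proper covers}\label{s:covers}

An Ehresmann semigroup is \emph{de Barros} if its natural partial order is compatible with multiplication \cite{Law}. This amounts to $set\le st$ for all elements $s,t$ and projections $e$, that is, to the identity \eqref{eq:dB}; see \cite{St}. The cover below is modelled on the familiar description of $E$-unitary covers as sets of pairs.

\begin{theorem}\label{th:strict}
For an Ehresmann semigroup $S$ the following are equivalent:
\begin{enumerate}
\item $S$ has a strictly proper cover;
\item $S$ is a morphic image of a strictly proper Ehresmann semigroup;
\item $S$ is de Barros.
\end{enumerate}
If these hold and $S$ is finite, the cover can be chosen with at most $|S|(|S|+1)$ elements.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). By Lemma \ref{lem:product} a strictly proper semigroup satisfies \eqref{eq:dB}, and so do its morphic images. Thus (2) implies (3).

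Assume (3). Let $T$ be the semigroup $S$ with a new identity $1$ adjoined, regarded as a reduced Ehresmann semigroup. Put
\[
C=\{(s,t)\in S\times S\colon s\le t\}\cup\{(e,1)\colon e\in P(S)\}.
\]
Since $\le$ is compatible with multiplication, $C$ is a subalgebra of $S\times T$. Its projections are the pairs $(e,1)$, so $(s,t)\mapsto s$ is a cover of $S$. The morphism $(s,t)\mapsto t$ collapses the projections, so the $\sigma$-class of $(s,t)$ determines $t$. Finally $s=s^+ts^*$ for every $(s,t)\in C$. Hence $C$ is strictly proper.
\end{proof}

\begin{corollary}
For non-empty $X$, the free Ehresmann semigroup on $X$ is not strictly proper and has no strictly proper cover. Every free de Barros semigroup is strictly proper.
\end{corollary}

\begin{proof}
In $\mathcal B(\{1,2,3,4\})$ let $x=\{(1,1),(1,2),(2,3),(4,4),(4,3)\}$. Then
\[
a=x(x^2)^+x=\{(1,1),(1,2),(4,4),(4,3)\},
\]
whereas $(1,3)\in a^+x^2a^*$. So \eqref{eq:dB} fails in the subalgebra generated by $x$, which is an image of the free Ehresmann semigroup on $X$.

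Let $F$ be a free de Barros semigroup and $C\to F$ a strictly proper cover. As $C$ is de Barros, the cover splits and $F$ embeds in $C$. An embedding preserves $^+$, $^*$ and the relation $\sigma$, so $F$ is strictly proper.
\end{proof}

\begin{corollary}
For a finite non-empty set $X$ the following are equivalent: $\mathcal B(X)$ has a strictly proper cover; $\mathcal B(X)$ has a finite proper cover; $|X|\le2$.
\end{corollary}

\begin{proof}
Let $|X|\le2$. A projection $e$ is the identity or has at most one element. In the latter case $set$ is the Cartesian product of its domain and its range and is contained in $st$. So \eqref{eq:dB} holds, and Theorem \ref{th:strict} gives a finite strictly proper cover.

Let $1,2,3\in X$, let $u$ be the partial order on $X$ generated by $1<2<3$, and let $e$ be the identity relation on $X\setminus\{2\}$. Then $u$ is idempotent, each of $u^+$, $u^*$, $(ue)^+$, $(eu)^*$ is the identity, and $ueu=u\setminus\{(2,2)\}$. In a finite cover, $u$ has an idempotent preimage and $e$ is the image of a projection. These satisfy the hypotheses of Proposition \ref{prop:idem} but not its conclusion, so the cover is not proper. By Theorem \ref{th:strict} there is no strictly proper cover either.
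\end{proof}

\section{Nilpotency of quadratic semigroups}\label{s:systems}

\subsection{Systems}
\begin{definition}
A \emph{system} $\A=(B,R,Z)$ consists of a finite non-empty alphabet $B$, a symmetric relation $R$ on $B^2$ and a set $Z\subseteq B^2$ of \emph{forbidden pairs}. A \emph{move} replaces a factor $xy$ of a word by $x'y'$, where $(xy,x'y')\in R$. A word is \emph{live} if no sequence of moves, possibly empty, leads from it to a word with a forbidden factor. The system is \emph{mortal} if its live words have bounded length.

The system is \emph{alternating} if it comes with a partition $B=B_0\sqcup B_1$ such that $B_0^2\cup B_1^2\subseteq Z$ and moves preserve the part of the letter in each position.
\end{definition}

Factors of live words are live. Mortality means that the semigroup with zero defined by the relations $R$ and $w=0$, $w\in Z$, is nilpotent.

\begin{theorem}\label{th:mortal}
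It is undecidable whether an alternating system is mortal.
\end{theorem}

We first show how one system can simulate another, with each simulated letter spread over $q$ letters. We then arrange an infinite tower of such simulations.

\subsection{Constraints and gates}
Fix $b\ge1$, an even $q>b$ and a finite non-empty set $\Sigma$. Put $m=2q$ and $F=\{0,1\}\times\{0,1\}\times\Sigma$. We write elements of $F$ as $(d,p,z)$. For $\f=(f_1,\dots,f_m)\in F^m$ with $f_i=(d_i,p_i,z_i)$, put
\[
u(\f)=(d_2\cdots d_{b+1},\ d_{q+2}\cdots d_{q+b+1}),\qquad
u'(\f)=(p_2\cdots p_{b+1},\ p_{q+2}\cdots p_{q+b+1}).
\]
These are two-letter words over $\{0,1\}^b$.

A \emph{constraint family} $\Gamma$ consists of sets $\Gamma_{ij}\subseteq F^2$ for distinct $i,j\in\{1,\dots,m\}$, such that the conditions $(f_i,f_j)\in\Gamma_{ij}$ do not involve the bit $d_1$. A tuple $\f$ \emph{satisfies} $\Gamma$ if all these conditions hold.

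Let $\A=(\{0,1\}^b,R,Z)$ be a system. Call a triple $(\mu,u,u')$ \emph{valid} for $\A$ if either $\mu=0$ and $(u,u')\in R$, or $\mu=1$ and $u\in Z$. We say that $\Gamma$ \emph{verifies} $\A$ if, for any given bits $d_i,p_i$, one can choose the $z_i$ so that $\f$ satisfies $\Gamma$ exactly when $(p_1,u(\f),u'(\f))$ is valid.

A \emph{gate} is a pair $(r,j)$ with $1\le r\le m+1$ and $1\le j<m$. It acts on the positions $j,j+1$ of a tuple by the following partial injection $\gamma_{r,j}$ of $F^2$.
\begin{itemize}
\item $\gamma_{1,j}(f,f')=(f'',f)$, where $f''=f'$ if the bit $d$ of $f$ is $0$, and otherwise $f''$ is $f'$ with its bits $d$ and $p$ exchanged.
\item For $r\ge2$, $\gamma_{r,j}(f,f')=(f',f)$, and this is defined only when $(f,f')\in\Gamma_{r,r+j}$, with indices taken modulo $m$.
\end{itemize}
Let $\Phi$ be the result of applying all gates in lexicographic order. The gates with first coordinate $r$ carry the entry numbered $r$ modulo $m$ from the first position to the last, past all the others. Put $\hat\f=\f$ if $d_1=0$, and otherwise let $\hat\f$ be $\f$ with $d_i$ and $p_i$ exchanged for all $i\ge2$. Then $\Phi(\f)$ is defined exactly when $\hat\f$ satisfies $\Gamma$, and in that case $\Phi(\f)=(\hat f_2,\dots,\hat f_m,f_1)$.

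Let $\f^\circ$ be obtained from $\f$ by changing $d_1$ and exchanging $d_i$ and $p_i$ for all $i\ge2$. Then $u(\f^\circ)=u'(\f)$. Since $\hat\f$ and $\widehat{\f^\circ}$ differ only in $d_1$, we have:
\begin{equation}\label{eq:switch}
\text{if $\Phi(\f)$ is defined, $\Phi(\f^\circ)$ is $\Phi(\f)$ with the bit $d$ of the last entry changed.}
\end{equation}

Give the gates the partial order generated by $(r,j)<(r,j+1)$ and $(r,j+1)<(r+1,j)$. The lexicographic order extends it, and $(m+1,m-1)$ is its greatest element. Incomparable gates act on disjoint positions, so all linear extensions of a down-set define the same partial map. The down-sets are the sets $\{(r,j)\colon r\le n_j\}$ with $0\le n_j\le m+1$ and $n_j-n_{j+1}\in\{0,1\}$.

\subsection{The simulating system}
We attach a system $\A_\Gamma$ to any constraint family $\Gamma$. Its letters are the quadruples $(i,\lambda,\rho,f)$ with \emph{index} $i\in\{1,\dots,m\}$, \emph{content} $f\in F$ and $\lambda,\rho\in\{0,\dots,m+1\}$, subject to
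\[
\lambda=0 \text{ if } i=1,\qquad \rho=0\text{ if } i=m,\qquad \lambda-\rho\in\{0,1\}\text{ if } 1<i<m.
\]
The numbers $\lambda$ and $\rho$ will count the gates applied to the letter together with its left and its right neighbour. A letter is \emph{idle} if $\lambda=\rho=0$, and we identify $(i,0,0,f)$ with $(i+q,0,0,f)$. The \emph{address} of a letter is $i$ modulo $q$. A pair $(i,\lambda,\rho,f)(i',\lambda',\rho',f')$ \emph{fits} if $i'\equiv i+1\pmod q$, $\rho=\lambda'$, and $i'=i+1$ whenever $\rho>0$.

A \emph{gate pair} of type $(r,j)$ is a pair
\begin{equation}\label{eq:gatepair}
(j,\lambda,r,g)\,(j+1,r,\rho,g'),
\end{equation}
where $\lambda=r$ (but $\lambda=0$ if $j=1$) and $\rho=r-1$ (but $\rho=0$ if $j=m-1$). The moves are the following and their inverses.
\begin{itemize}
\item[(M1)] With $\lambda,\rho$ as just specified, replace $(j,\lambda,r-1,f)(j+1,r-1,\rho,f')$ by \eqref{eq:gatepair}, where $(g,g')=\gamma_{r,j}(f,f')$. We call this direction \emph{forward}.
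\item[(M2)] In an idle letter change $p$ and $z$ arbitrarily, and also $d$ if the address is $1$.
\item[(M3)] In a letter $(m,m+1,0,(d,0,z))$ change $d$.
\end{itemize}
We regard (M2) and (M3) as moves on pairs which leave the other letter unchanged. The forbidden pairs are:
\begin{itemize}
\item[(Z1)] pairs which do not fit;
\item[(Z2)] gate pairs \eqref{eq:gatepair} with $(g,g')$ outside the image of $\gamma_{r,j}$;
\item[(Z3)] pairs whose second letter has the form $(m,m+1,0,(0,1,z))$.
\end{itemize}
The parity of the address makes $\A_\Gamma$ an alternating system.

\begin{lemma}\label{lem:sim}
Suppose that $\Gamma$ verifies $\A$, and let $n\ge1$.
\begin{enumerate}
\item If $\A$ has a live word of length $n$, then $\A_\Gamma$ has one of length $qn$.
\item If $\A_\Gamma$ has a live word of length $q(n+5)$, then $\A$ has one of length $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{code} of a word $x_1\cdots x_n$ over $\{0,1\}^b$ is a word made of $n$ groups of idle letters with addresses $1,\dots,q$, in which the bits $d$ at the addresses $2,\dots,b+1$ of the $t$th group spell $x_t$.

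Consider a word in which all adjacent letters fit, and call the common value $\rho=\lambda'$ the \emph{height} between two adjacent letters. A \emph{block} is a maximal factor of length at least $2$ in which all heights are positive. Its indices are consecutive, so it has at most $m$ letters. It is \emph{closed} if its first letter has $\lambda=0$ and its last letter has $\rho=0$. A block which is not closed contains an end letter of the word, and every non-idle letter other than the end letters lies in a block.

A closed block starts with index $1$. Let $n_j$ be the height between its letters of indices $j$ and $j+1$, with $n_j=0$ if it has no letter of index $j+1$. The conditions on letters show that $I=\{(r,j)\colon r\le n_j\}$ is a down-set. The gate pairs in the block correspond exactly to the maximal elements of $I$, and (M1) adds or removes a maximal element. The block ends in a letter $(m,m+1,0,f)$ exactly when $I$ contains all gates.

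(1) Let $x$ be a live word of length $n$. Let $L$ be the set of words obtained by forward moves (M1) from codes of words reachable from $x$ by moves of $\A$. It suffices to show that $L$ is closed under all moves and that its words have no forbidden factors.

In a word of $L$ all adjacent letters fit and each non-idle letter lies in a closed block. The contents of a block arise from those in the code by applying the gates of its down-set, and any maximal gate may be applied last. Hence (Z1) and (Z2) do not occur. As the gates are injective, $L$ is also closed under backward moves (M1). An idle letter has not been touched by any gate, so (M2) merely replaces the code by another code of the same word.

A letter $(m,m+1,0,f)$ ends a block with contents $\Phi(\f)$, where $\f$ lists the contents of two consecutive groups of the code, and $f=f_1$. Thus $\hat\f$ satisfies $\Gamma$. If $p_1=0$, then $(u(\f),u'(\f))\in R$, because $R$ is symmetric. By \eqref{eq:switch}, the move (M3) amounts to replacing $\f$ by $\f^\circ$ in the code, which performs a move of $\A$ on the coded word. So the result is in $L$. If $d_1=0$ and $p_1=1$, then $u(\f)\in Z$, which is impossible because $x$ is live. So (Z3) does not occur.

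(2) Take a live word of length $q(n+5)$. Neither it nor any word reachable from it contains (Z1) or (Z2). We can therefore remove all closed blocks by repeatedly undoing a maximal gate. After this, all letters except possibly the first $m$ and the last $m$ are idle. Among these $q(n+1)$ letters we find a live code of some word $x$ of length $n$.

We claim that $x$ is live. Suppose that a factor $u$ of $x$ can be replaced by $u'$ in $\A$. Use (M2) on the two corresponding groups to make their contents $\f$ satisfy $\Gamma$, with $d_1=p_1=0$ and $u'(\f)=u'$. Apply all gates, apply (M3), and undo all gates. By \eqref{eq:switch} the contents are now $\f^\circ$, so we have a code of the new word. Thus every word reachable from $x$ has a live code. If such a word had a factor in $Z$, we could similarly make $\f$ satisfy $\Gamma$ with $d_1=0$ and $p_1=1$. Applying all gates would then produce (Z3), a contradiction.
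\end{proof}

\subsection{Proof of Theorem \ref{th:mortal}}
We use deterministic Turing machines with one one-sided tape, which accept by remaining on the first square in an accepting state. Fix a standard description of machines by binary strings, in which the length of a description bounds the numbers of states and symbols. Let $\pi$ and $\varepsilon$ be descriptions, and let $k\ge|\pi|+|\varepsilon|$ be larger than a suitable absolute constant. Put $b=(k+1)^2$ and $q=8^k$.

We first define a constraint family $\Gamma(\pi,\varepsilon,k)$ for which, given the bits $d_i,p_i$, suitable $z_i$ exist exactly when the machine $\pi$ accepts the input
\[
(\pi,\varepsilon,k+1,p_1,u(\f),u'(\f))
\]
within $2^k$ steps. The input has length $O(k^2)$, so the computation table of such a run has $O(4^k)$ entries. Assign them, row by row, to the indices $b+2,b+3,\dots$, all of which are at most $q$. The component $z_i$ is to record the entry assigned to $i$ and its two horizontal neighbours, so $\Sigma$ can be taken to consist of the strings of some length $O(k)$. The constraints say that:
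\begin{itemize}
\item horizontally adjacent records agree where they overlap;
\item each entry outside the first row follows from the record above it by the transition table of $\pi$;
\item each entry of the first row is the appropriate fixed symbol, or the appropriate bit of $p_1$, $u(\f)$ or $u'(\f)$, with the initial state on the first square;
\item the first entry of the last row is accepting.
\end{itemize}
Each of these involves at most two of the $f_i$, and none involves $d_1$. Given $\pi,\varepsilon,k,i,j$, membership in $\Gamma_{ij}$ is decided by arithmetic on numbers with $O(k)$ bits and by looking up symbols of $(\pi,\varepsilon,k+1)$. This takes time polynomial in $k$.

The letters of $\A_{\Gamma(\pi,\varepsilon,k)}$ have $O(k)$ bits, so by padding we may regard them as elements of $\{0,1\}^{k^2}$. Add the remaining strings of length $k^2$ to the part $B_0$ as letters without moves, and forbid all pairs containing them. This does not change the live words of length at least $2$. Finally, if the machine $\varepsilon$ halts on the empty input within $k$ steps, forbid all pairs. Call the resulting alternating system $\A(\pi,\varepsilon,k)$.

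The moves and forbidden pairs were given by explicit formulas, each needing at most one membership test in some $\Gamma_{ij}$. Hence there is a single machine $\Pi$ which, on input $(\pi,\varepsilon,k,\mu,u,u')$ with $\pi,\varepsilon,k$ as above, decides in at most $k^c$ steps whether $(\mu,u,u')$ is valid for $\A(\pi,\varepsilon,k)$. Here $c$ is an absolute constant.

From now on let $\pi$ be the description of $\Pi$, and write $\A_k=\A(\pi,\varepsilon,k)$. From $\varepsilon$ we can compute $k_0$ such that for all $k\ge k_0$ the construction applies and $(k+1)^c\le2^k$. For these $k$ the family $\Gamma(\pi,\varepsilon,k)$ verifies $\A_{k+1}$.

If $\varepsilon$ halts, then all pairs are forbidden in $\A_k$ for some $k\ge k_0$. By Lemma \ref{lem:sim}(2) and downward induction, $\A_{k_0}$ is mortal. Suppose that $\varepsilon$ does not halt. A single letter is live in every $\A_k$, so by Lemma \ref{lem:sim}(1) the system $\A_{k_0}$ has a live word of length $8^{k_0}8^{k_0+1}\cdots8^{k-1}$ for every $k>k_0$. Thus $\A_{k_0}$, which can be computed from $\varepsilon$, is mortal if and only if $\varepsilon$ halts. \qed

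\section{Finite proper covers}\label{s:finite}

\subsection{From a system to a finite Ehresmann monoid}
Let $\A=(B,R,Z)$ be an alternating system. Take a new letter $h$ and put $A_0=B_0\cup\{h\}$, $A_1=B_1$ and $A=A_0\cup A_1$. For $w\in A^*$ let $\|w\|$ be the number of its letters from $A_1$. Call $w$ \emph{alternating} if adjacent letters always lie in different parts. We divide the words into three \emph{kinds}. A word is
\begin{itemize}
\item \emph{degenerate} if it is not alternating or begins with $h$;
\item \emph{small} if it is not degenerate and $\|w\|\le1$;
\item \emph{long} if it is not degenerate and $\|w\|\ge2$.
\end{itemize}
Small words have at most three letters.

Let $\sim$ be the congruence on $A^*$ generated by $R$ and the pairs
\begin{equation}\label{eq:h}
(cxc',\,cxh),\qquad\text{where } c,c'\in B_0,\ x\in B_1,\text{ and } cx\in Z\text{ or } xc'\in Z.
\end{equation}
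It preserves the length, the part of the letter in each position, and the property of beginning with $h$. No pair \eqref{eq:h} applies to a live word, so every word $\sim$-related to a live word is live.

The \emph{profile} of a word $w$ records whether $w$ is alternating and whether $\|w\|=0$. For an alternating word it also records whether $w$ is empty and, if not, the parts of its first and last letters and whether it begins with $h$. Equality of profiles is a congruence, and the profile determines whether a word is degenerate. Write $u\approx v$ if $u$ and $v$ have the same profile and the same kind and, in case they are small, $u\sim v$.

The relation $\approx$ has finite index and contains $\sim$. It is a congruence. Indeed, let $u\approx v$ be multiplied on one side by a letter. If $u$ and $v$ are small, the products are $\sim$-related. Otherwise, unless $u=v=h$, the products are both degenerate or both long.

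Let $W$ be the set of pairs $(w,K)$ with $w\in A^*$ and $K\subseteq\{0,\dots,\|w\|\}$. We call the elements of $K$ \emph{marks}, and $\|w\|$ the \emph{last} position. Define
\[
(w,K)(w',K')=(ww',\,K\cup(\|w\|+K')),
\]
\[
(w,K)^+=(1,K\cap\{0\}),\qquad (w,K)^*=(1,(K-\|w\|)\cap\{0\}).
\]
It is immediate that $W$ is an Ehresmann monoid with the two projections $1=(1,\varnothing)$ and $e=(1,\{0\})$. It is generated by $e$ and the elements $(a,\varnothing)$, $a\in A$. In a matching product, the marks of each factor are the marks of the product in the corresponding interval. So an element with non-empty word has a unique matching factorization into elements with one-letter words.

Write $(u,K)\mathrel\theta(v,L)$ if
\begin{itemize}
\item $u\approx v$;
\item the two elements have the same $^+$ and the same $^*$;
\item in case $u$ and $v$ are long, $1\in K\iff1\in L$.
\end{itemize}

\begin{lemma}
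The relation $\theta$ is a congruence, and $S_\A=W/\theta$ is a finite Ehresmann monoid with two projections which can be computed from $\A$.
\end{lemma}

\begin{proof}
We check that $\theta$ is preserved when $(u,K)$ is multiplied by a generator. The first condition is preserved because $\approx$ is a congruence.

Multiplication by $e$ marks the position $0$ or the last position. These coincide exactly when $\|u\|=0$, which the profile records, and for a long word both differ from $1$. Multiplication by a letter of $A_0$ does not change $K$, and the product is long only if $u$ is long.

Let $a\in A_1$. In $(a,\varnothing)(u,K)$ the position $0$ is unmarked, and the position $1$ and the last position are marked as the position $0$ and the last position are in $(u,K)$. In $(u,K)(a,\varnothing)$ the last position is unmarked and the other marks are unchanged. If $ua$ is long, then either $u$ is long, or $u$ is small and $1$ is its last position. In both cases the $\theta$-class of $(u,K)$ determines whether $1\in K$.

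Thus $\theta$ is a congruence. It is decidable, has finite index and separates $1$ from $e$.
\end{proof}

We write $[w,K]$ for the $\theta$-class of $(w,K)$.

\subsection{Covers of $S_\A$}

\begin{proposition}\label{prop:lower}
If $\A$ has a live word of length $N$, then every proper cover of $S_\A$ has at least $N$ elements.
\end{proposition}

\begin{proof}
Let $\varphi\colon C\to S_\A$ be a proper cover. Call a matching sequence $(y_1,\dots,y_r)$ of proper elements of $C$ \emph{$n$-standard} if $\varphi(y_i)=[w_i,\varnothing]$, where the words $w_i$ are small and $w_1\cdots w_r$ is live of length $n$. The sequence determines $n$, because $\sim$ preserves length. We show that expansions and contractions, even those involving arbitrary proper elements, preserve this property.

Let $v$ be small and live. The class $[v,\varnothing]$ consists of the pairs $(v',\varnothing)$ with $v'\sim v$, since a small word has no positions other than $0$ and the last. So if $\varphi(t_1\cdots t_l)=[v,\varnothing]$, then $\varphi(t_j)=[v_j,\varnothing]$ for some small words $v_j$ with $v_1\cdots v_l\sim v$. This deals with expansions.

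Consider a contraction of $(y_i,\dots,y_j)$ to a proper element $t$, and put $v=w_i\cdots w_j$. This word is live, hence small or long, and we must show that it is small. Suppose that it is long. Then $\|w_i\cdots w_l\|=1$ for some $l$ with $i\le l<j$. Let $\tilde e$ be the projection of $C$ above $e$, and put
\[
t'=y_i\cdots y_l\,\tilde e\,y_{l+1}\cdots y_j.
\]
Then $t'\mathrel\sigma t$, $\varphi(t)=[v,\varnothing]$ and $\varphi(t')=[v,\{1\}]$. As $\|v\|\ge2$, both images have $^+$ and $^*$ equal to $1$. Since $\varphi$ separates projections, $(t')^+=t^+$ and $(t')^*=t^*$. Properness of $t$ gives $t'=t$, although the two images are different. This contradiction deals with contractions.

For each $n\le N$, $n\ge1$, take a live word $x_1\cdots x_n$. Choose preimages in $C$ of the elements $[x_i,\varnothing]$ and factorize each of them as in Definition \ref{def:proper}. By the second paragraph, the concatenation of these factorizations is $n$-standard. Factorizations obtained for different $n$ are inequivalent, so their products are distinct.
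\end{proof}

\begin{proposition}\label{prop:upper}
If $\A$ is mortal, then $S_\A$ has a finite proper cover.
\end{proposition}

\begin{proof}
Call an element of $W$ \emph{short} if its word is small or degenerate. Let $\tau$ be the semigroup congruence on $W$ generated by the $\theta$-related pairs of short elements. Since $\tau\subseteq\theta$, elements related by $\tau$ have equal $^+$ and equal $^*$, and their words are of the same kind. So $C=W/\tau$ is an Ehresmann monoid which covers $S_\A$. Let $Y\subseteq C$ be the set of classes of short elements. It is an order ideal containing $P(C)$. It is finite, because $\tau$ and $\theta$ agree on short elements.

\emph{The elements of $Y$ are proper.} The map $(w,K)\mapsto w$ induces a morphism from $C$ to the reduced monoid $A^*/{\approx}$. So $\sigma$-related elements of $C$ have $\approx$-related words. If one of them is in $Y$ and they have the same $^+$ and $^*$, then their representatives are short and $\theta$-related. Hence the two elements are equal.

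\emph{Factorizations are unique.} For $\alpha\in W$, let $\kappa(\alpha)$ be the image in $C$ of the matching factorization of $\alpha$ into elements with one-letter words. If $\alpha$ is a projection, let $\kappa(\alpha)$ be the one-term sequence. The entries of $\kappa(\alpha)$ lie in $Y$, so factorizations exist.

Any matching sequence in $Y$ lifts to a matching sequence of short elements of $W$, with product $\alpha$, say. Expanding each entry and absorbing projections shows that the given sequence is equivalent to $\kappa(\alpha)$. It remains to prove that $\kappa(\alpha)$ and $\kappa(\beta)$ are equivalent when $\alpha\mathrel\tau\beta$.

We may assume that $\alpha=asb$ and $\beta=atb$, where $s\mathrel\theta t$ are short. Replace $s,t$ by $a^*sb^+$, $a^*tb^+$, and then $a,b$ by $as^+$, $s^*b$. This changes neither $\alpha$ nor $\beta$, keeps $s,t$ short and $\theta$-related, and makes both $(a,s,b)$ and $(a,t,b)$ matching. Now $\kappa(\alpha)$ and $\kappa(\beta)$ are both equivalent to the concatenation of $\kappa(a)$, the common $\tau$-class of $s$ and $t$, and $\kappa(b)$. Thus $C$ is proper.

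\emph{The monoid $C$ is finite.} Choose $n$ such that $\A$ has no live word of length $n$. Let $(w,K)\in W$, where $w$ is alternating and has more than $n+2$ letters. We claim that it is $\tau$-related to an element whose word has an $h$ among its first $n+2$ letters.

Suppose that $w$ itself has no such $h$. Then its letters number $2,\dots,n+1$ form a word over $B$ which is not live, so moves within it create a forbidden pair. The word remains alternating. The forbidden pair and one of its neighbours therefore form the left side of a pair \eqref{eq:h}, and we can create an $h$ among the first $n+2$ letters. Each of these steps replaces a small factor by a $\sim$-related one. Performed without changing the marks, it is a step of $\tau$. This proves the claim.

Non-alternating words and words beginning with $h$ are degenerate. So every element of $C$ is the product of the class of an element whose word has at most $n+2$ letters and an element of $Y$. Hence $C$ is finite.
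\end{proof}

\subsection{The undecidability theorem}

\begin{theorem}\label{th:finite}
There is no algorithm which decides whether a finite Ehresmann monoid $S$ with two projections has a finite proper cover. Moreover, when such a cover exists, its least possible size is not bounded by any computable function of $|S|$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:lower} and \ref{prop:upper}, the monoid $S_\A$ has a finite proper cover if and only if $\A$ is mortal. The first statement follows from Theorem \ref{th:mortal}.

Suppose that $g$ is a computable bound. By the same propositions, $\A$ is mortal if and only if it has no live word of length $g(|S_\A|)+1$. This can be decided by a finite search, since moves preserve length, contrary to Theorem \ref{th:mortal}.
\end{proof}

Two natural problems are not settled by these results.

\begin{question}
By Theorem \ref{th:strict}, the strictly proper Ehresmann semigroups generate the variety of de Barros semigroups. Do the free objects of this variety have a solvable word problem?
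\end{question}

\begin{question}
Is it decidable whether a finite Ehresmann semigroup is a morphic image of a subalgebra of a finite proper one? Proposition \ref{prop:idem} gives a necessary condition.
\end{question}

\end{document}
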